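# Guarded Compact Closed Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded traced categories admit feedback only along guarded cycles. Goncharov and Schröder, who introduced them, left open how to extend compact closed categories and the Int-construction to this setting. We solve this problem. A ∗-autonomous category is *guarded compact closed* if its unit is dualizing and the canonical maps $X^*\otimes Y\to[X,Y]$ are monic; compact closure means that they are invertible. Such a category has a canonical guarded trace, in which guardedness is nuclearity and tracing is evaluation. We prove that a guarded traced category embeds fully into a guarded compact closed category iff it is *coherent*, i.e. evaluates guarded string diagrams consistently, and we construct the universal such embedding. For total traces this recovers the structure theorem of Joyal, Street and Verity. All ideally guarded, all Cartesian and all co-Cartesian guarded traced categories are coherent, so the theorem covers guarded recursion, guarded iteration and Hilbert spaces. Finally, we show that the target cannot in general be compact closed, and that no finite set of first-order axioms characterizes the embeddable categories.

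## 1 Introduction

Feedback is often meaningful only for loops that make progress. A recursive process needs an action before the recursive call, Banach's theorem needs a contraction, and an operator on an infinite-dimensional Hilbert space has a trace only under a summability condition. Goncharov and Schröder [9] subsume these situations under *guarded traced categories*. These are symmetric monoidal categories whose morphisms carry guardedness information, with a trace that is defined along guarded loops.

For unrestricted feedback, the fundamental result is the structure theorem of Joyal, Street and Verity [12]. It embeds every traced category $\mathbf C$ fully into a compact closed category $\mathrm{Int}(\mathbf C)$, where the trace is no longer extra structure but is determined by duality. This theorem underlies the categorical Geometry of Interaction [2]. Goncharov and Schröder ask for its guarded counterpart, including the right notion of guarded compact closed category [9, §7].

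In the present paper we provide both. The notion is a categorical form of Grothendieck's approximation property. In a ∗-autonomous category with dualizing unit, consider the canonical map

$$X^*\otimes Y\longrightarrow [X,Y].$$

The category is compact closed if this map is always invertible. We call it *guarded compact closed* if the map is always monic. The guarded morphisms are then those that come from $X^*\otimes Y$, that is, the nuclear ones, and their trace is obtained by evaluation.

Our main result (Theorems 10 and 15) is that a guarded traced category $\mathbf C$ embeds fully into a guarded compact closed category, preserving traces and preserving and reflecting guardedness, iff its guarded diagrams have consistent values. In that case there is a universal embedding $\mathbf C\to\mathrm{Int}(\mathbf C)$. The hypothesis follows from the axioms of [9] when guardedness is generated by an ideal, and when the tensor is a product or coproduct (Corollary 6). This covers all the concrete models in [9]. Thus contractivity, guardedness by an action prefix, and membership in the trace class are each *exactly* nuclearity in a suitable ambient category. In the terminology of [9], all these guarded traces are restrictions of *vacuous* ones.

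Two further results show that the theorem is sharp. Even an ideally guarded traced category need not embed into any compact closed category (Example 18). Moreover, the embeddable categories cannot be singled out by finitely many first-order axioms, even if one asks only for a faithful functor (Theorem 19).

**Related work** Malherbe, Scott and Selinger [14] embed every partially traced category faithfully into a compact closed one; see also [4]. Their sliding and vanishing axioms assert that certain further traces are defined. Guarded traces need not satisfy these assertions, and by Example 18 the conclusion of that theorem can fail for them.

Traces of nuclear morphisms are treated by Abramsky, Blute and Panangaden [1] and by Stolz and Teichner [20], who relate their well-definedness to the approximation property. Categories with monic mix maps were studied by Slavnov [18] under the name *torsion-free*, and the idea of determining a trace by cancelling a mix map appears there. That preprint asserts that torsion-free categories embed into compact closed ones; its successor [19] requires a further condition. Example 18 shows that a further condition is needed. Our representation theorem goes in the other direction, constructing the torsion-free category from the trace.

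The construction uses orthogonality in the style of Hyland and Schalk [11], with acyclicity as the test, as in the theory of proof nets [8]. Related ∗-autonomous categories describe higher-order causal processes [13, 17], but are built inside a given compact closed category. Hefford and Wilson [10] start from an arbitrary symmetric monoidal category, without feedback. Wiring diagrams that track dependencies also appear in [7]. The proof of Theorem 19 uses simple permutations [3] in a way familiar from rank hierarchies of grammars [15].

## 2 Preliminaries

We recall the definitions of [9] in a notation with named gates. For string diagrams in general see [16].

**Interfaces** Let $(\mathbf C,\otimes,I)$ be a symmetric monoidal category with symmetry $\gamma$. An *interface* is a finite set of *gates*, each labelled by an object. It stands for the tensor product of its labels, and we suppress the isomorphisms that rebracket and reorder factors. If $U$ is among the outputs of $f$ and among the inputs of $g$, then $g\circ_U f$ denotes their composite along $U$ only.

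**Guarded Categories** A *guarded category* has distinguished subsets $\mathsf{Hom}^\bullet(A\otimes B,C\otimes D)$ of its hom-sets. They contain $\gamma_{I,A}:I\otimes A\to A\otimes I$ and all $h\otimes g$ with $h:A\to C$ and $g:B\to D$, and they are closed under composition and componentwise tensor. For $f:P\to Q$ and sets of gates $A\subseteq P$, $D\subseteq Q$, we call $f$ *$(A,D)$-guarded* if it lies in $\mathsf{Hom}^\bullet(A\otimes(P\setminus A),(Q\setminus D)\otimes D)$.

A *box* is a morphism together with a chosen pair $(A,D)$ for which it is guarded. The choice $(P,\emptyset)$ is always available, and makes the box *plain*. A *diagram* $\Delta:P\to Q$ consists of finitely many boxes and a label-preserving bijection from the gates in $P$ and the outputs of boxes to the gates in $Q$ and the inputs of boxes. The pairs of this bijection are the *wires*. A wire is *internal* if both ends are at boxes.

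A path or cycle is *guarded* if it enters some box through its set $A$ and leaves it through its set $D$. A diagram is *guarded* if all its cycles are. We write $\mathsf{dep}(\Delta)\subseteq P\times Q$ for the set of pairs connected by an unguarded path. Acyclic diagrams have values in $\mathbf C$ as usual, and the path theorem of [9, §3] gives:

> **(G)** The value of an acyclic diagram $\Delta$ is $(A,D)$-guarded whenever $\mathsf{dep}(\Delta)\cap(A\times D)=\emptyset$.

The same theorem says that every guardedness assertion derivable from the closure rules satisfies this path condition.

A guarded category is *ideally guarded* if its structure is generated by an ideal of morphisms $f:P\to Q$ that are $(P,Q)$-guarded. The least guarded structure is the *vacuous* one. In it, $f\in\mathsf{Hom}^\bullet(A\otimes B,C\otimes D)$ iff $f=h\circ_E g$ for some $g:B\to E\otimes D$ and $h:A\otimes E\to C$.

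**Guarded Traces** A *guarded trace* sends each $(U,U)$-guarded $f:P\otimes U\to Q\otimes U$ to a morphism $\mathsf{tr}^Uf:P\to Q$, which is $(A,D)$-guarded whenever $f$ is $(A\cup U,D\cup U)$-guarded. It satisfies the following axioms.

- *Vanishing:* $\mathsf{tr}^If=f$, and $\mathsf{tr}^{U\otimes V}f=\mathsf{tr}^U\mathsf{tr}^Vf$ for $(U\otimes V,U\otimes V)$-guarded $f$.
- *Superposing:* $g\otimes\mathsf{tr}^Uf=\mathsf{tr}^U(g\otimes f)$.
- *Tightening:* $h\,(\mathsf{tr}^Uf)\,g=\mathsf{tr}^U((h\otimes U)f(g\otimes U))$.
- *Sliding:* $\mathsf{tr}^U((Q\otimes g)f)=\mathsf{tr}^V(f(P\otimes g))$ for $(U,V)$-guarded $f:P\otimes U\to Q\otimes V$ and any $g:V\to U$.
- *Yanking:* $\mathsf{tr}^U\gamma_{U,U}=\mathsf{id}_U$.

In [9] the outer gates carry decorations too; by tightening, the value of a trace does not depend on them. The variants of sliding in which $g$ is guarded follow from Lemma 1 below. The axioms are self-dual.

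If $p\in P$ and $q\in Q$ have the same label and $(p,q)\notin\mathsf{dep}(\Delta)$, then $\Delta^{q,p}$ denotes the diagram obtained by joining $q$ to $p$. It is guarded if $\Delta$ is.

**Lemma 1.** *In a guarded traced category:*

1. *If $\Delta$ and $\Delta^{q,p}$ are acyclic, then the value of $\Delta^{q,p}$ is the trace of the value of $\Delta$.*
2. *If $f:P\otimes U\to Q\otimes V$ is arbitrary and $g:P'\otimes V\to Q'\otimes U$ is $(V,U)$-guarded, then $\mathsf{tr}^U(g\circ_Vf)=\mathsf{tr}^V(f\circ_Ug)$.*

So if $f=h\circ_Eg$ with $g:P\to E\otimes U$ and $h:U\otimes E\to Q$, then $\mathsf{tr}^Uf$ must be $h\circ_{E\otimes U}g$. A symmetric monoidal category satisfies the *rewiring condition* if this composite always depends only on $f$. In that case it defines a guarded trace for the vacuous structure [9, §6].

A *guarded traced functor* is a strong symmetric monoidal functor that preserves guardedness and traces. It is an *embedding* if it is full and faithful and also reflects guardedness.

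## 3 Coherent Guarded Traces

We first isolate the property that characterizes embeddability.

**Definition 2 (Coherence).** A guarded traced category is *coherent* if one can assign to each guarded diagram $\Delta:P\to Q$ a morphism $[\![\Delta]\!]:P\to Q$, invariantly under isomorphism of diagrams, such that:

- **(E1)** acyclic diagrams receive their usual value, and $[\![\Delta\otimes\Gamma]\!]=[\![\Delta]\!]\otimes[\![\Gamma]\!]$;
- **(E2)** $[\![\Delta]\!]$ is $(A,D)$-guarded whenever $\mathsf{dep}(\Delta)\cap(A\times D)=\emptyset$;
- **(E3)** $[\![\Delta^{q,p}]\!]$ is the trace of $[\![\Delta]\!]$ at $q$ and $p$ whenever $\Delta^{q,p}$ is defined.

**Remark 3.** Suppose that a guarded diagram $\Delta'$ results from $\Delta$ by joining several outputs to inputs. The joins can be made one at a time, in any order, since a forbidden step would create an unguarded cycle. Hence $[\![\Delta']\!]$ is the corresponding iterated trace of $[\![\Delta]\!]$. In particular, *it depends on $\Delta$ only through the morphism $[\![\Delta]\!]$.*

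Every guarded diagram arises in this way from an acyclic one. So the evaluation is unique, and coherence is a property. It says that connecting boxes wire by wire always succeeds, is independent of the order, and yields the guardedness that the paths predict.

**Definition 4.** A box is *unilateral* if its set $A$ consists of all its inputs. A guarded category is *unilateral* if every $(A,D)$-guarded morphism is the value of an acyclic diagram $\Delta$ of unilateral boxes with $\mathsf{dep}(\Delta)\cap(A\times D)=\emptyset$.

**Theorem 5.** *A guarded traced category $\mathbf C$ is coherent if $\mathbf C$ or $\mathbf C^{op}$ is unilateral.*

**Corollary 6.** *A guarded traced category is coherent if it is vacuously guarded, ideally guarded, Cartesian or co-Cartesian.*

By [9, §5], the last two classes are precisely the categories with a guarded Conway recursion or iteration operator. They include the metric, topos-of-trees, domain-theoretic and process-algebraic models of [9].

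## 4 Guarded Compact Closed Categories

Let $\mathbf V$ be a ∗-autonomous category [5] whose unit is dualizing, that is, a symmetric *r-category* [6]. Explicitly, every $X$ has a dual $X^*$ with a morphism $\mathsf{ev}_X:X^*\otimes X\to I$ that induces bijections $\mathbf V(Y,X^*)\cong\mathbf V(Y\otimes X,I)$, and the canonical maps $d_X:X\to X^{**}$ are invertible. Then $[X,Y]=(X\otimes Y^*)^*$ is an internal hom.

We describe canonical maps by linear λ-terms. The *mix map* is

$$m_{X,Y}:X^*\otimes Y^*\to(X\otimes Y)^*,\qquad x'\otimes y'\mapsto\big(x\otimes y\mapsto x'(x)\,y'(y)\big).$$

Up to $d$, this is the map $X^*\otimes Y\to[X,Y]$ of the introduction. We also use

$$\delta:[A,C]\otimes D\to[A,C\otimes D],\qquad h\otimes z\mapsto\big(a\mapsto h(a)\otimes z\big).$$

**Definition 7 (Guarded compact closed category).** A symmetric r-category is *guarded compact closed* if all its mix maps are monic.

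**Proposition 8.** *Let $\mathbf V$ be guarded compact closed.*

1. *All mix maps are epic, and all maps $\delta$ are monic.*
2. *A morphism $f:A\otimes B\to C\otimes D$ is vacuously guarded iff its transpose $B\to[A,C\otimes D]$ factors through $\delta$. The factor $\ulcorner f\urcorner:B\to[A,C]\otimes D$, the* name *of $f$, is unique.*
3. *With the vacuous guarded structure, $\mathbf V$ is a coherent guarded traced category. For $(U,U)$-guarded $f:P\otimes U\to Q\otimes U$, the trace is*
$$P\xrightarrow{\ \ulcorner f\urcorner\ }[U,Q]\otimes U\xrightarrow{\ \mathsf{ev}\ }Q.$$

We always equip guarded compact closed categories with this structure.

**Example 9.** Compact closed categories are guarded compact closed. Here $\delta$ is invertible, so everything is guarded and the trace is the usual one. More generally, a symmetric r-category is guarded compact closed if it has a faithful structure-preserving functor to a compact closed category. An example is the category of coherence spaces, with its functor to sets and relations.

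## 5 The Guarded Int-Construction

We can now state the main result.

**Theorem 10 (Structure theorem).** *For a guarded traced category $\mathbf C$, the following are equivalent.*

1. *$\mathbf C$ is coherent.*
2. *$\mathbf C$ embeds into a guarded compact closed category.*
3. *$\mathbf C$ embeds into a vacuously guarded traced category.*

*In particular, every ideally guarded, Cartesian or co-Cartesian guarded traced category embeds into a guarded compact closed category.*

The implication from 2 to 3 is Proposition 8. For the implication from 3 to 1, evaluate diagrams in the larger category, which is coherent by Corollary 6, and pull the values back along the embedding. We proceed to the implication from 1 to 2, and fix a coherent $\mathbf C$.

As in [12], an object will have a positive and a negative part. A morphism $X\to Y$ will be a morphism $X^+\otimes Y^-\to X^-\otimes Y^+$ of $\mathbf C$, and composition will be by tracing. To ensure that these traces exist, each object also records which unguarded dependencies it permits.

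A *signed interface* $X$ is a pair of disjoint interfaces $(X^+,X^-)$, and $X^*$ is obtained by exchanging them. A *state* of $X$ is a relation $R\subseteq X^-\times X^+$. A state $R$ of $X$ is *orthogonal* to a state $S$ of $X^*$ if the directed graph $R\cup S$ is acyclic. For a set $\mathcal S$ of states, $\mathcal S^\perp$ is the set of states orthogonal to all its members. It always contains the empty state.

**Definition 11 (Types and nets).** A *type* is a signed interface $X$ with a set of states $\mathcal S_X=\mathcal S_X^{\perp\perp}$. The unit type $I$ has no gates. Duals and tensors, the latter on the disjoint union of the gates, are given by

$$\mathcal S_{X^*}=\mathcal S_X^\perp,\qquad \mathcal S_{X\otimes Y}=\{R\cup R'\mid R\in\mathcal S_X,\ R'\in\mathcal S_Y\}^{\perp\perp}.$$

A guarded diagram $\Delta$ with inputs $\coprod_iX_i^+$ and outputs $\coprod_iX_i^-$ is *correct for* $(X_1,\dots,X_n)$ if the graph $\mathsf{dep}(\Delta)\cup R_1\cup\dots\cup R_n$ is acyclic for all $R_i\in\mathcal S_{X_i}$. A *net* $X\to Y$ is a diagram that is correct for $(X,Y^*)$.

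**Proposition 12.** *There is a guarded compact closed category $\mathrm{Net}(\mathbf C)$ whose objects are the types and whose morphisms $X\to Y$ are the values $X^+\otimes Y^-\to X^-\otimes Y^+$ of nets $X\to Y$. Composition is given by joining nets along their common gates.*

For an object $A$ of $\mathbf C$, let $NA$ be the unique type with one positive gate, labelled $A$, and no negative gate.

**Proposition 13.** *$N$ extends to an embedding $\mathbf C\to\mathrm{Net}(\mathbf C)$. In particular,*

$$\mathsf{Hom}^\bullet(A\otimes B,C\otimes D)\;\cong\;\mathrm{Net}(\mathbf C)\big(NB,\ [NA,NC]\otimes ND\big).$$

This proves Theorem 10. The part of $\mathrm{Net}(\mathbf C)$ generated by $\mathbf C$ turns out to be free.

**Definition 14.** The objects of $\mathrm{Int}(\mathbf C)$ are the formulas built from atoms $NA$ using $I$, $\otimes$ and $(-)^*$. Each formula denotes a type. The morphisms form the least class of $\mathrm{Net}(\mathbf C)$-morphisms between formulas that is closed under composition, tensor, and transposition from $Y\otimes X\to I$ to $Y\to X^*$, and that contains:

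- the identities, the monoidal isomorphisms and their inverses, and all $\mathsf{ev}_X$ and $d_X^{-1}$;
- all morphisms between tensor products of atoms;
- the names $NB\to[NA,NC]\otimes ND$ of guarded morphisms.

By construction, $\mathrm{Int}(\mathbf C)$ is a symmetric r-category with a faithful structure-preserving functor to $\mathrm{Net}(\mathbf C)$. So it is guarded compact closed, and $N:\mathbf C\to\mathrm{Int}(\mathbf C)$ is still an embedding.

**Theorem 15 (Universal property).** *Let $F:\mathbf C\to\mathbf V$ be a guarded traced functor into a guarded compact closed category. Then $F=\hat FN$ for a strong symmetric monoidal functor $\hat F:\mathrm{Int}(\mathbf C)\to\mathbf V$ that preserves duals. This functor is unique up to monoidal natural isomorphism.*

We record the two extreme cases, in which everything is guarded or only what has to be.

**Corollary 16.** *If $\mathbf C$ is an ordinary traced category, with all morphisms guarded, then $\mathrm{Int}(\mathbf C)$ is equivalent to the compact closed category of Joyal, Street and Verity.*

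**Corollary 17.** *A symmetric monoidal category has a full and faithful strong symmetric monoidal functor into a guarded compact closed category iff it satisfies the rewiring condition.*

For instance, real Hilbert spaces and bounded operators satisfy the rewiring condition, and their vacuously guarded operators are the products of two Hilbert–Schmidt operators [9, §6]. They therefore form a full subcategory of a ∗-autonomous category in which the morphisms $I\to H^*\otimes K$ are exactly the trace class operators, and evaluation is the usual trace.

## 6 Limits of Representability

We show first that the target of the embedding cannot be taken to be compact closed.

**Example 18.** Let the objects of $\mathbf C$ be the natural numbers, with addition as tensor. All morphisms are endomorphisms. A morphism $n\to n$ consists of a permutation of $n$ strands, a word over $\{x,y\}$ on each strand, and a bit in $\mathbb Z/2$. Composition concatenates words, and both composition and tensor add bits.

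Call a morphism $(A,D)$-guarded if every strand from $A$ to $D$ carries a word of length at least two. This structure is generated by the ideal of morphisms all of whose strands have length at least two. The trace joins strands and discards closed loops. For each loop that consists of a single strand labelled $xy$, it adds $1$ to the bit.

Only vanishing and sliding could be affected by this bit. In both axioms, guardedness forces a loop of total length two to consist of a single strand of $f$, together with an empty strand of $g$ in the case of sliding. Such a loop is counted alike on both sides. So $\mathbf C$ is ideally guarded traced.

Now $\mathsf{tr}(xy)\neq\mathsf{tr}(yx)$ in $\mathbf C$, whereas unrestricted sliding makes these equal in every traced category. Hence $\mathbf C$ has no faithful trace-preserving strong symmetric monoidal functor to a traced category. Vacuous traces are preserved by all strong symmetric monoidal functors into traced categories. So the guarded compact closed category $\mathrm{Int}(\mathbf C)$ has no faithful strong symmetric monoidal functor to a compact closed category.

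Coherence is an infinite family of conditions, and one might hope that finitely many would suffice. We regard strict guarded traced categories as first-order structures, with sorts for objects and morphisms and with relations for composition, guardedness and trace.

**Theorem 19.** *There are strict guarded traced categories $\mathbf C_k$, for $k\ge3$, such that:*

1. *no $\mathbf C_k$ has a faithful guarded traced functor into a coherent category;*
2. *every non-principal ultraproduct of the $\mathbf C_k$ is coherent.*

*Consequently, neither coherence nor the existence of a faithful guarded traced functor into a guarded compact closed category is finitely axiomatizable in first-order logic.*

## 7 Conclusions and Further Work

We have extended the structure theorem for traced categories to guarded traces, by weakening the invertibility of $X^*\otimes Y\to[X,Y]$ to monicity. The theorem applies exactly to the coherent guarded traced categories. These include the standard models of guarded recursion and iteration, but do not form a finitely axiomatizable class.

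The ambient category $\mathrm{Int}(\mathbf C)$ models multiplicative linear logic. It is natural to ask which additional structure on $\mathbf C$ produces exponentials, and hence a guarded Geometry of Interaction. Another question is whether the guarded Hoare logics proposed in [9] can be obtained by gluing over $\mathrm{Int}(\mathbf C)$.

## A Appendix: Omitted Details and Proofs

### A.1 Proof of Lemma 1

*1.* Let $U$ be the label of $p$ and $q$. No path in $\Delta$ leads from $p$ to $q$. Separating the boxes reachable from $p$ from the others, we can write the value of $\Delta$ as

$$(h\otimes U)(E\otimes\gamma_{U,U})(g\otimes U),$$

where $g$ has codomain $E\otimes U$ and $h$ has domain $E\otimes U$. By tightening, superposing and yanking, its trace is $hg$. This is the value of $\Delta^{q,p}$.

*2.* Regard $M=g\otimes\mathsf{id}_P\otimes\mathsf{id}_Q$ as a morphism

$$(P\otimes P')\otimes(V\otimes Q)\to(Q\otimes Q')\otimes(U\otimes P).$$

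By (G), it is $(V\otimes Q,U\otimes P)$-guarded. Sliding $f:U\otimes P\to V\otimes Q$ around $M$ gives

$$\mathsf{tr}^{V\otimes Q}((\mathsf{id}\otimes f)M)=\mathsf{tr}^{U\otimes P}(M(\mathsf{id}\otimes f)).$$

By vanishing, the two traces are $\mathsf{tr}^V\mathsf{tr}^Q$ and $\mathsf{tr}^U\mathsf{tr}^P$. The inner traces close no cycle. So by Part 1 the two sides are $\mathsf{tr}^V(f\circ_Ug)$ and $\mathsf{tr}^U(g\circ_Vf)$. ∎

### A.2 Proof of Theorem 5

Coherence is self-dual, so we may assume that $\mathbf C$ is unilateral.

**Diagrams of unilateral boxes.** We first evaluate guarded diagrams all of whose boxes are unilateral. Call a wire *black* if it starts in the set $D$ of a box. A passage through a box is then guarded iff the outgoing wire is black.

Let $S_\Delta$ be the set of black internal wires. For $S\subseteq S_\Delta$, let $\Delta\setminus S$ be the diagram obtained by cutting the wires in $S$, each of which yields a new input and a new output. Every cycle contains a black wire, so $\Delta\setminus S_\Delta$ is acyclic. By (G), its value $u$ is guarded from all inputs to all outputs that lie on black wires. Put

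$$\|\Delta\|=\mathsf{tr}^{S_\Delta}u.$$

The order of the traced gates is immaterial, by sliding a symmetry. We note five properties.

- **(a)** $\|\Delta\|$ is guarded from all inputs to all outputs on black wires. This is the guardedness rule for traces.
- **(b)** $\|\Delta\|=\mathsf{tr}^S\|\Delta\setminus S\|$ for every $S\subseteq S_\Delta$, by vanishing.
- **(c)** If $\Delta$ is acyclic, then $\|\Delta\|$ is its usual value. Indeed, vanishing lets us close the wires one at a time, and Lemma 1(1) applies at each step.
- **(d)** $\|-\|$ preserves tensor and composition. Given $\Delta_1$ and $\Delta_2$, cut $S=S_{\Delta_1}\cup S_{\Delta_2}$ in their tensor or composite. The result is acyclic, so by (b) and (c) it suffices to trace its usual value over $S$. Vanishing, superposing and tightening move the two traces onto the respective factors.
- **(e)** Inserting a plain identity box on a wire does not change $\|\Delta\|$. For internal wires this follows from the definition, and for other wires from (c) and (d).

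Properties (c) and (d) give (E1).

For (E2), let $\mathsf{dep}(\Delta)\cap(A\times D)=\emptyset$. By (e), we may assume that each outer gate is attached to a plain identity box of its own, its *pad*. Call a box *early* if it is the pad of a gate in $D$ or has a path of non-black wires to such a pad. Call it *late* otherwise. The pads of $A$ are late by assumption, and every wire from a late box to an early box is black.

Let $U$ be the set of wires from early to late boxes, and $V$ the set of wires from late to early boxes. The early and the late subdiagram have values

$$f_1:P_1\otimes V\to Q_1\otimes U,\qquad f_2:P_2\otimes U\to Q_2\otimes V,$$

with $A\subseteq P_2$ and $D\subseteq Q_1$. By (a), $f_2$ is $(P_2\cup U,V)$-guarded. By (b), (d) and Lemma 1(2),

$$\|\Delta\|=\mathsf{tr}^V(f_2\circ_Uf_1)=\mathsf{tr}^U(f_1\circ_Vf_2).\tag{1}$$

By (G), $f_1\circ_Vf_2$ is $(P_2\cup U,Q_1\cup U)$-guarded. Hence $\|\Delta\|$ is $(P_2,Q_1)$-guarded, and in particular $(A,D)$-guarded.

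For (E3), use the same decomposition with $A=\{p\}$ and $D=\{q\}$, and let $T$ denote the wire joining $q$ to $p$. Then

$$\mathsf{tr}^T\|\Delta\|=\mathsf{tr}^{T\otimes U}(f_1\circ_Vf_2)=\mathsf{tr}^V(f_2\circ_{T\otimes U}f_1)=\|\Delta^{q,p}\|.$$

The first equality uses (1) and vanishing, the second uses Lemma 1(2), and the third uses (b) and (d).

**Arbitrary diagrams.** Given a guarded diagram $\Gamma$, replace each box by an acyclic diagram as in Definition 4, obtaining $\Gamma^\sharp$. An unguarded path through such a replacement corresponds to an unguarded passage through the original box. So $\Gamma^\sharp$ is guarded, and $\mathsf{dep}(\Gamma^\sharp)\subseteq\mathsf{dep}(\Gamma)$.

Put $[\![\Gamma]\!]=\|\Gamma^\sharp\|$. By the argument of Remark 3, applied to $\|-\|$, this is an iterated trace of the tensor product of the boxes of $\Gamma$ and some identities. It is therefore independent of the chosen replacements. Conditions (E1)–(E3) are inherited from $\|-\|$. ∎

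### A.3 Proof of Corollary 6

A vacuously guarded morphism is the value of a diagram with two plain boxes and no path from $A$ to $D$. In the ideal case, every guardedness assertion is derived from plain boxes and boxes in the ideal. These boxes are unilateral, and the derivation gives a diagram satisfying the path condition.

In the co-Cartesian case, let $f:A+B\to Q$ be $(A,D)$-guarded, with restrictions $f_A:A\to Q$ and $f_B:B\to Q$. We obtain $f_A$ from $f$ by precomposing with the map from the initial object to $B$. So $f_A$ is $(A,D)$-guarded by (G), and is thus a unilateral box. Now $f$ is obtained from $f_A+f_B$ by merging the two copies of each output gate with a codiagonal. If we take $f_B$ and the codiagonals as plain boxes, every path from $A$ to $D$ is guarded.

The Cartesian case is dual. In all cases Theorem 5 applies. ∎

### A.4 Proof of Proposition 8

*1.* We have

$$(m_{X,Y})^*\,d_{X\otimes Y}=m_{X^*,Y^*}(d_X\otimes d_Y).$$

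So $(m_{X,Y})^*$ is monic. Since $(-)^*$ is an anti-equivalence, $m_{X,Y}$ is epic. Next,

$$(A\otimes m_{C,D})^*\,\delta=m_{A\otimes C^*,D^*}(\mathsf{id}\otimes d_D),$$

as both sides send $h\otimes z$ to the form $a\otimes c'\otimes z'\mapsto c'(h(a))\,z'(z)$. So $\delta$ is monic.

*2.* If $f=h\circ_Eg$, let $\bar h:E\to[A,C]$ be the transpose of $h$. Then $(\bar h\otimes D)g$ is a factor as required. Conversely, a factor exhibits $f$ as vacuously guarded, with $E=[A,C]$ and $h$ the evaluation. Uniqueness holds because $\delta$ is monic.

*3.* For $f=h\circ_Eg$ with $A=D=U$, we have

$$h\circ_{E\otimes U}g=\mathsf{ev}\,(\bar h\otimes U)\,g=\mathsf{ev}\,\ulcorner f\urcorner.$$

This depends only on $f$, so the rewiring condition holds. Coherence follows from Corollary 6. ∎

### A.5 Proof of Proposition 12

Let $G$ and $H$ be directed graphs whose only common vertices are the gates of a signed interface $Y$. Suppose that no edge of $G$ leaves $Y^+$ or enters $Y^-$, and that no edge of $H$ enters $Y^+$ or leaves $Y^-$. The paths of $G$ from $Y^-$ to $Y^+$ form a state $G|_Y$ of $Y$, and the paths of $H$ likewise form a state $H|_Y$ of $Y^*$. A cycle that uses both graphs changes between them exactly at the gates of $Y$. Hence

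$$G\cup H\text{ is acyclic}\iff G\text{ and }H\text{ are acyclic and }G|_Y\perp H|_Y.\tag{2}$$

Every type contains the empty state, so (2) has the following two consequences.

- **(a)** A guarded diagram $\Delta$ is a net $X\to Y$ iff for every $R\in\mathcal S_X$, the graph $G=\mathsf{dep}(\Delta)\cup R$ is acyclic and $G|_Y\in\mathcal S_Y$.
- **(b)** $\Delta$ is correct for $(X\otimes X',Z_1,\dots,Z_n)$ iff it is correct for $(X,X',Z_1,\dots,Z_n)$. Indeed, fix states of the $Z_i$ and apply (2) to $X\otimes X'$. A state is orthogonal to all of $\mathcal S_{X\otimes X'}$ iff it is orthogonal to all unions $R\cup R'$ with $R\in\mathcal S_X$ and $R'\in\mathcal S_{X'}$.

**Identities and composition.** The *identity wiring* has no boxes and connects each gate of $X$ to its copy. It is a net $X\to X$, since the states of $X$ are orthogonal to those of $X^*$.

Let $\Delta:X\to Y$ and $\Gamma:Y\to Z$ be nets, and let $R\in\mathcal S_X$ and $T\in\mathcal S_Z^\perp$. The graphs $G=\mathsf{dep}(\Delta)\cup R$ and $H=\mathsf{dep}(\Gamma)\cup T$ are acyclic, with $G|_Y\in\mathcal S_Y$ and $H|_Y\in\mathcal S_Y^\perp$. So $G\cup H$ is acyclic.

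For $R=T=\emptyset$, this says that joining $\Delta$ and $\Gamma$ along $Y$ creates neither an unguarded cycle nor a closed loop of bare wire. The result is thus a guarded diagram. Its dependencies are paths in $\mathsf{dep}(\Delta)\cup\mathsf{dep}(\Gamma)$. Acyclicity for general $R$ and $T$ therefore shows that it is a net $X\to Z$.

**Tensor.** Let $\Delta:X\to Y$ and $\Delta':X'\to Y'$ be nets. By (a), any states $R\in\mathcal S_X$ and $R'\in\mathcal S_{X'}$ induce on $Y\otimes Y'$ the union of a member of $\mathcal S_Y$ and a member of $\mathcal S_{Y'}$. This union lies in $\mathcal S_{Y\otimes Y'}$. So $\Delta\otimes\Delta'$ is correct for $(X,X',(Y\otimes Y')^*)$, and by (b) it is a net.

Again by (b), the identity wirings that rebracket and reorder tensors, or add and remove units, are nets in both directions. The laws of a symmetric monoidal category hold up to isomorphism of diagrams, since both sides of each law have the same boxes and the same connections.

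**Duality.** By (b), the nets $Y\otimes X\to I$ and the nets $Y\to X^*$ are the same diagrams, namely those correct for $(Y,X)$. This identification commutes with composition in $Y$. We have $X^{**}=X$, and $d_X$ is the identity wiring. So nets, up to isomorphism, form a symmetric r-category.

**Passing to values.** Identify parallel nets that have equal values. This is compatible with tensor by (E1). It is compatible with transposition, which does not change the diagram. It is compatible with composition by Remark 3: the value of a composite is an iterated trace of $[\![\Delta]\!]\otimes[\![\Gamma]\!]$, taken in any fixed order. So the quotient $\mathrm{Net}(\mathbf C)$ is a symmetric r-category.

Finally, $m_{X,Y}$ is represented by an identity wiring, between two types with the same gates. Composing with it changes neither a diagram nor its value. Hence it is monic. ∎

### A.6 Proof of Proposition 13

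A type with only positive gates has only the empty state, and so does its dual. Between two such types, every guarded diagram is therefore a net. So the morphisms between them are all morphisms of $\mathbf C$ between the respective interfaces, and by (E1) they compose and tensor as in $\mathbf C$. Thus $N$ is full, faithful and strong symmetric monoidal. Its comparison isomorphisms are identity morphisms of $\mathbf C$, with the gates regrouped.

Consider $Y=[NA,NC]\otimes ND$. It has a negative gate $a$ and positive gates $c$ and $d$. The type $[NA,NC]=(NA\otimes NC^*)^*$ has the two states $\emptyset$ and $\{(a,c)\}$. Hence

$$\mathcal S_Y^\perp=\{\emptyset,\ \{(d,a)\}\}.$$

So a guarded diagram $\Delta:A\otimes B\to C\otimes D$ is a net $NB\to Y$ iff $(a,d)\notin\mathsf{dep}(\Delta)$. By (E2), the value of such a net lies in $\mathsf{Hom}^\bullet(A\otimes B,C\otimes D)$. Conversely, each member of that set is the value of such a net with a single box. This proves the displayed bijection.

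The map $\delta$ is an identity wiring, and transposition does not change values. So $Nf$ has a name iff $f$ is guarded. By Proposition 8(2), $N$ preserves and reflects guardedness.

For $A=D=U$, composing the name with evaluation joins $d$ to $a$. By (E3) the result has value $\mathsf{tr}^Uf$. By Proposition 8(3), $N$ preserves traces. ∎

### A.7 Proof of Theorem 15

Define $\hat F$ on formulas by $\hat F(NA)=FA$, and let it commute with $I$, $\otimes$ and $(-)^*$. We will determine $\hat F$ on morphisms through multilinear forms. We use throughout that $\otimes$ preserves epimorphisms in $\mathbf V$, being a left adjoint in each variable.

**Flattening.** For a formula $X$, write $A_p$ for the label of the gate $p$, and put

$$T_X=\bigotimes_{p\in X^+}FA_p\ \otimes\bigotimes_{p\in X^-}(FA_p)^*.$$

Define $\varepsilon_X:T_X\to\hat FX$ to be the identity for $NA$, $(NA)^*$ and $I$, and the canonical isomorphism for $I^*$. In the remaining cases put

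$$\varepsilon_{X\otimes Y}=\varepsilon_X\otimes\varepsilon_Y,\qquad\varepsilon_{(X\otimes Y)^*}=m\,(\varepsilon_{X^*}\otimes\varepsilon_{Y^*}),\qquad\varepsilon_{X^{**}}=d\,\varepsilon_X.$$

All these maps are epic by Proposition 8(1). By induction on $X$,

$$\mathsf{ev}\,(\varepsilon_{X^*}\otimes\varepsilon_X)\ \text{ is the product of the evaluations at the gates of }X.\tag{3}$$

For $s:\hat FX\to\hat FY$, put

$$s^\flat=\mathsf{ev}\,(\varepsilon_{Y^*}\otimes s\,\varepsilon_X):T_{Y^*}\otimes T_X\to I.$$

The form $s^\flat$ determines $s$, because $\varepsilon_{Y^*}\otimes\varepsilon_X$ is epic and $d$ is invertible.

For $f:P\to Q$ in $\mathbf C$, let

$$\langle f\rangle:\bigotimes_{p\in P}FA_p\otimes\bigotimes_{q\in Q}(FA_q)^*\to I$$

be the form that applies $Ff$ and then evaluates at each output. Say that $s$ *realizes* $f:X^+\otimes Y^-\to X^-\otimes Y^+$ if $s^\flat=\langle f\rangle$. For given $X$ and $Y$, there is at most one realizer.

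We show that each generator of $\mathrm{Int}(\mathbf C)$ is realized by the corresponding morphism of $\mathbf V$, and that realization is compatible with the three operations of Definition 14. Sending each morphism to its realizer then defines a strict symmetric monoidal functor $\hat F$ that preserves duals and satisfies $\hat FN=F$.

**Generators.** Identities, monoidal isomorphisms and $d^{-1}$ commute with the maps $\varepsilon$ up to reordering of factors. So by (3) they realize their identity wirings. The case of $\mathsf{ev}_X$ is (3) itself. A morphism $f$ between tensor products of atoms is realized by $Ff$.

If $f$ is guarded, then so is $Ff$, and thus $Ff$ has a name $n$. For $Y=[NA,NC]\otimes ND$ we have $\varepsilon_{Y^*}=m(d\otimes\mathsf{id})$. So $n^\flat$ applies $n$, applies the resulting function to the $FA$-argument, and evaluates the two outputs. Since $\delta n$ is the transpose of $Ff$, this form is $\langle f\rangle$.

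**Tensor and transposition.** The definitions of $\varepsilon_{X\otimes Y}$ and $\varepsilon_{(X\otimes Y)^*}$ give $(s\otimes t)^\flat=s^\flat\otimes t^\flat$. The definition of $\varepsilon_{X^{**}}$ shows that transposition does not change the flattening.

**Composition.** For an object $W$ of $\mathbf V$, let $\mu_W:W^*\otimes W\to[W,W]$ send $w'\otimes w$ to the rank-one operator $z\mapsto w'(z)\,w$. This is a mix map up to $d$, so it is epic.

For a formula $Y$, define

$$\theta_Y:\bigotimes_{p\in Y^+\cup Y^-}[FA_p,FA_p]\to[\hat FY,\hat FY]$$

by recursion. For an atom take the identity, for $I$ the canonical isomorphism, for a tensor the tensor product of operators, and for a dual the transpose of an operator. Then:

- **(a)** $\theta_Y$ sends the family of identity operators to the identity operator.
- **(b)** $\theta_Y\circ\bigotimes_p\mu_{FA_p}=\mu_{\hat FY}(\varepsilon_{Y^*}\otimes\varepsilon_Y)$, up to reordering of factors.

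Both follow by induction on $Y$. For (b), the tensor product of $\mu(x'\otimes x)$ and $\mu(y'\otimes y)$ is $\mu(m(x'\otimes y')\otimes(x\otimes y))$, and the transpose of $\mu(x'\otimes x)$ is $\mu(d(x)\otimes x')$.

Now let $s$ and $t$ realize the values of nets $\Delta:X\to Y$ and $\Gamma:Y\to Z$. Consider the form

$$\chi:T_{Z^*}\otimes T_X\otimes\bigotimes_p[FA_p,FA_p]\to I,\qquad z'\otimes x\otimes h\mapsto\varepsilon_{Z^*}(z')\big(t\,\theta_Y(h)\,s\,\varepsilon_X(x)\big).$$

For a set $J$ of gates of $Y$, obtain $\chi_J$ from $\chi$ by inserting the identity operator at each $p\in J$ and precomposing with $\mu$ at each $p\notin J$. Let $k_J$ be the value of the diagram obtained from $\Delta\otimes\Gamma$ by making the joins in $J$. We claim that

$$\chi_J=\langle k_J\rangle.\tag{4}$$

For $J=\emptyset$, property (b) gives $\chi_\emptyset=s^\flat\otimes t^\flat=\langle k_\emptyset\rangle$.

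Assume (4) for $J$, and let $p\notin J$ have label $U$. Let $\psi:W\otimes[FU,FU]\to I$ be defined like $\chi_J$, but with the slot $p$ left open. Thus $\psi(W\otimes\mu)=\langle k_J\rangle$.

Since the composite net is guarded, (E2) and (E3) show that $k_J$ is $(U,U)$-guarded at the two gates belonging to $p$, with trace $k_{J\cup\{p\}}$. Hence $Fk_J$ is vacuously guarded, say $Fk_J=h\circ_Eg$, where $g$ produces the $FU$-output and $h$ consumes the $FU$-input.

Let $\xi:W\otimes[FU,FU]\to I$ be the following form: apply $g$, apply the operator in the last slot to the $FU$-output of $g$, apply $h$, and evaluate the outputs. On rank-one operators this gives

$$\xi(W\otimes\mu)=\langle k_J\rangle=\psi(W\otimes\mu).$$

As $W\otimes\mu$ is epic, $\xi=\psi$. Now insert the identity operator. In $\psi$ this gives $\chi_{J\cup\{p\}}$. In $\xi$ it gives the form associated with

$$h\circ_{E\otimes FU}g=\mathsf{tr}^{FU}(Fk_J)=Fk_{J\cup\{p\}}.$$

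This proves (4) by induction. When $J$ contains all gates of $Y$, property (a) gives $\chi_J=(ts)^\flat$. So $ts$ realizes the value of the composite net.

**Uniqueness.** Let $G$ be another strong symmetric monoidal functor that preserves duals, with a monoidal isomorphism $GN\cong F$. By recursion on formulas, this extends uniquely to isomorphisms $GX\cong\hat FX$ compatible with $I$, $\otimes$ and $\mathsf{ev}$.

These isomorphisms are natural for the first two kinds of generators by construction. They are natural for names because a name is determined by its composite with the monomorphism $\delta$. Naturality is preserved by composition, tensor and transposition. ∎

### A.8 Proofs of Corollaries 16 and 17

If all morphisms are guarded, then $\mathbf C$ is ideally guarded, hence coherent. Moreover, $\mathsf{id}_A$ has a name $I\to(NA)^*\otimes NA$, which makes $NA$ dualizable. Dualizable objects are closed under tensors and duals, so $\mathrm{Int}(\mathbf C)$ is compact closed. By Example 9 and Theorem 15, it is the free compact closed category on the traced category $\mathbf C$. This property characterizes the construction of [12] up to equivalence.

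For Corollary 17, a category satisfying the rewiring condition is vacuously guarded traced, so Theorem 10 applies. Conversely, the rewiring condition holds in guarded compact closed categories by Proposition 8, and it is reflected by faithful strong symmetric monoidal functors. ∎

### A.9 Proof of Theorem 19

Fix $k\ge3$ and an even number $n>k$. Consider two orders on $\{1,\dots,n\}$:

$$1,2,\dots,n\qquad\text{and}\qquad 2,4,\dots,n,1,3,\dots,n-1.$$

A nonempty set that is an interval in both orders is a singleton or everything. Indeed, if it has at least two elements, the first order forces it to contain an even and an odd number. The second order then forces it to contain $n$ and $1$, and so by the first order it is everything.

**The diagram $\Omega$.** Take formal boxes $b_1,\dots,b_n$ over a single sort. The box $b_i$ has inputs $p_i,p_i'$ and outputs $q_i,q_i'$, and is decorated with $(\{p_i'\},\{q_i\})$. As exceptions, we omit the gates $p_1$ and $q'_{n-1}$. We call the pair $p_i,q_i$ the *early event* of $b_i$, and the pair $p_i',q_i'$ its *late event*.

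Let $\Omega$ be the closed diagram that connects all $2n$ events into a single path. The path runs through the early events in the first order, then along a wire $e$ from $q_n$ to $p_2'$, and then through the late events in the second order. Every unguarded passage through a box moves forward along this path. So $\Omega$ is guarded.

**The category $\mathbf C_k$.** The objects are the natural numbers. A morphism is a pair $(\Delta,\beta)$, where $\Delta$ is an isomorphism class of guarded diagrams over the $b_i$ and $\beta\in\mathbb Z/2$. Composition and tensor act on diagrams as usual and add the bits. The morphism is $(A,D)$-guarded iff $\mathsf{dep}(\Delta)\cap(A\times D)=\emptyset$.

The trace joins the specified gates. It also adds to $\beta$ the number of connected components isomorphic to $\Omega$ whose wire $e$ has just been formed. The guardedness rules, including the one for traces, are immediate from the path condition. We verify the trace equations below.

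Let $\Gamma$ be a guarded diagram over $\mathbf C_k$. We regard a wire labelled $r$ as $r$ parallel wires. Substituting for each box its underlying diagram gives a guarded diagram $\Gamma^\circ$ over the $b_i$, with $\mathsf{dep}(\Gamma^\circ)\subseteq\mathsf{dep}(\Gamma)$. Call an internal wire of $\Gamma^\circ$ *new* if it is not an internal wire of one of the substituted diagrams.

**Claim.** *Suppose that $\Gamma$ has at most $k$ boxes, and let $K\cong\Omega$ be a component of $\Gamma^\circ$ whose wire $e$ is new. Then all of $K$ except $e$ lies inside one box of $\Gamma$.*

To prove this, cut the path of $K$ at its new wires into *segments*. Each segment lies in one box of $\Gamma$. Suppose that segments $s<s'$ lie in the same box, with decoration $(A,D)$.

The part of $K$ from the exit of $s$ to the entry of $s'$ gives an unguarded path in $\Gamma$. This is because it crosses boxes only along segments or bare wires, which are unguarded paths in the substituted diagrams. Since $\Gamma$ is guarded, the entry of $s'$ must lie in $A$ and the exit of $s$ must lie in $D$.

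If a box contained three segments, the middle one would therefore have its entry in $A$ and its exit in $D$. That is impossible, since the segment is an unguarded path. So each box contains at most two segments.

As $e$ is new, no segment contains both early and late events. A box that meets $K$ contains both events of each of its generators. It thus contains exactly one early and one late segment, and its generators in $K$ form an interval in both orders. Since $n>k$, some box contains two of these generators, and hence all of them. Its two segments are then the two halves of the path. This proves the claim.

**Evaluating small diagrams.** For guarded $\Gamma$ with at most $k$ boxes, put

$$[\![\Gamma]\!]_k=\big(\Gamma^\circ,\ \textstyle\sum\beta+t(\Gamma)\big).$$

Here the sum ranges over the boxes of $\Gamma$, and $t(\Gamma)$ is the number of components isomorphic to $\Omega$ whose wire $e$ is new.

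By the claim, such a wire $e$ comes from a cycle of $\Gamma$. So $t$ vanishes on acyclic diagrams and is additive under composition and tensor.

Suppose next that $\Gamma'$ is guarded and arises from $\Gamma$ by joining a set $U$ of outputs to inputs, where $\Gamma$ has no unguarded path from $U$ to $U$. Let $K$ be a component counted by $t(\Gamma')$. By the claim, all its wires other than $e$ already exist in $\Gamma^\circ$. There are two cases.

- If $e$ exists in $\Gamma^\circ$ as well, then $K$ is counted by $t(\Gamma)$.
- Otherwise, $K$ is counted by the trace over $U$.

Conversely, components of both kinds are counted by $t(\Gamma')$, since $\Omega$ has no open gates and so persists as a component. Hence

$$[\![\Gamma']\!]_k=\mathsf{tr}^U[\![\Gamma]\!]_k.$$

Thus $[\![-]\!]_k$ satisfies (E1)–(E3) on diagrams with at most $k$ boxes, and it commutes with composition and with traces over several gates. The two sides of each trace axiom have the same guarded diagram, which has at most three boxes. So both sides have the same value, and $\mathbf C_k$ is guarded traced.

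**Part 1.** Start from the tensor product of the morphisms $(b_i,0)$, and form the wires of $\Omega$ by tracing them one at a time. All these traces are defined, because $\Omega$ is guarded. If $e$ is formed last, the result is $(\Omega,1)$. If another wire is formed last, the result is $(\Omega,0)$.

By Remark 3, a guarded traced functor into a coherent category sends both results to the value of the same guarded diagram. So it is not faithful.

**Part 2.** A non-principal ultraproduct $\mathbf C_\infty$ of the $\mathbf C_k$ is guarded traced, by Łoś's theorem. A guarded diagram over $\mathbf C_\infty$ consists of finitely many data. It is therefore represented, for almost all $k$, by a guarded diagram $\Gamma_k$ over $\mathbf C_k$ of the same shape, with at most $k$ boxes.

Assign to it the class of the family $([\![\Gamma_k]\!]_k)_k$. This is independent of the representatives. Each instance of (E1)–(E3) holds for almost all $k$, and hence in $\mathbf C_\infty$. So $\mathbf C_\infty$ is coherent, and by Theorem 10 it embeds into a guarded compact closed category.

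Finally, suppose that a first-order sentence defined either of the two classes in the statement. It would hold in $\mathbf C_\infty$, and hence in some $\mathbf C_k$. Since guarded compact closed categories are coherent, this contradicts Part 1. ∎
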